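\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

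\begin{center}
{\Large \bf Irreducible quantum vertex algebras with a prescribed
Yang-Baxter operator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine which finite-dimensional unitary rational quantum
Yang-Baxter operators are realized by locally finite irreducible
quantum vertex algebras over $\C$. They are exactly the operators
that remain invertible under repeated inversion and partial
transposition. Any pole at the origin is allowed. For such an
operator without a pole we construct a realization of
Zamolodchikov-Faddeev type with a normal basis. The results apply to
the standard rational, trigonometric and elliptic $R$-matrices.
\end{abstract}

\section{Introduction}

The quantum vertex algebras of Li \cite{li1} are noncommutative
analogues of vertex algebras. They are modeled on the quantum vertex
operator algebras of Etingof and Kazhdan \cite{ek}, but they are
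defined over $\C$ and involve no deformation parameter. One starts
{}from a weak quantum vertex algebra $V$, in which two vertex
operators can be interchanged at the cost of a finite sum with
coefficients in $\C((x))$. If $V$ is nondegenerate, these
coefficients are unique and they form a unitary rational quantum
Yang-Baxter operator on $V$ (\cite{ek}, \cite{li1}). This applies in
particular when $V$ has countable dimension and is irreducible as a
module over itself \cite{li2}. Thus irreducible algebras produce
solutions of the Yang-Baxter equation, and it is a basic problem to
decide which solutions they produce.

Li \cite{li2} and Karel and Li \cite{kl} constructed examples by
means of the relations of Zamolodchikov and Faddeev (\cite{zz},
\cite{fa}). To a finite-dimensional space $H$ with a bilinear form
and an operator $\cS(x)\in \End(H\otimes H)[[x]]$ they attached a
weak quantum vertex algebra $V(H,\cS)$. Karel and Li showed that for
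a suitable diagonal $\cS(0)$ this algebra is either zero or
irreducible with a normal basis (\cite{kl}, Theorem 4.5), and that it
is nonzero for a family of diagonal $\cS(x)$ (\cite{kl}, Theorem
4.9).

The main non-diagonal solutions of the Yang-Baxter equation are not
of this kind. The sine-Gordon and $O(N)$ scattering matrices of
\cite{zz}, and the matrices of Yang, Baxter and Belavin, equal $\pm P$
at the origin, where $P$ is the flip. The partial transpose of $P$
has rank one, so the exchange relation between a field and its
conjugate degenerates at $x=0$. The $R$-matrices of general modules
over Yangians and quantum affine algebras may even have poles there.
The later constructions from such $R$-matrices that we know of follow
\cite{ek} and work over $\C[[h]]$, where the $R$-matrix is a
deformation of the identity (see \cite{bbk}, \cite{bjk}, and
\cite{dgk} for the general theory). Over $\C$ there are
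constructions from Drinfeld currents, such as \cite{kong}, which do
not start from a prescribed matrix.

In this paper we solve the realization problem for locally finite
algebras. We say that a quantum vertex algebra $V$ {\em realizes}
$(H,\cS)$ if $H$ is a subspace of $V$, the Yang-Baxter operator of
$V$ preserves $H\otimes V$ and $V\otimes H$, and its restriction to
$H\otimes H$ is $\cS$. We call $V$ {\em locally finite} if it is a
union of finite-dimensional subspaces preserved in this way, as is
every nondegenerate $V(H,\cS)$. We call $\cS$ {\em rigid} if the
sequence
$$\cS_{0}=\cS,\qquad \cS_{k+1}=(\cS_{k}^{-1})^{t_{1}}$$
consists of matrices invertible over $\C((x))$, where $t_{1}$ is
transposition in the first factor. This is a weak form of crossing
symmetry. Our main result (Theorem \ref{tmain}) is the following:

\begin{quote}
{\em A unitary rational quantum Yang-Baxter operator on a
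finite-dimensional space is realized by a locally finite irreducible
quantum vertex algebra if and only if it is rigid.}
\end{quote}

\noindent There is no hypothesis on the behavior of $\cS(x)$ at
$x=0$, and all the $R$-matrices mentioned above are rigid.

We prove three further results. First, every unitary rational quantum
Yang-Baxter operator on a finite-dimensional space, rigid or not, is
realized by a nondegenerate quantum vertex algebra (Theorem
\ref{tnondeg}). This is a converse to the theorem of Etingof and
Kazhdan. Second, if $\cS$ is rigid and has no pole, then there is an
explicit irreducible realization of Zamolodchikov-Faddeev type with a
normal basis, whatever $\cS(0)$ may be (Theorem \ref{tzf}). It is
generated by the infinite sequence of duals $H,H^{*},H^{**},\dots$.
Third, infinitely many generators are in general unavoidable. For the
rational six-vertex matrix, and for the trigonometric one away from
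roots of unity, no locally finite irreducible realization is finitely
generated (Proposition \ref{pnotfg}).

The difficulty in all existence statements of this kind is to show
that a set of relations does not force $\one=0$. We describe the
linear functionals on a free quantum vertex algebra as correlation
functions and multiply them by a shuffle product. A relation that is
primitive for the dual coproduct acts on this product as a
derivation, so an exponential gives a functional that satisfies it.
When $\cS$ has a pole, the usual quadratic relations are not
primitive. We then adjoin, for each finite-dimensional space of
vectors, a dual field which contracts that space to the vacuum at a
pole of very high order. Such a relation is primitive because the
order exceeds anything that $\cS$ can contribute.

Several of the tools are known. Fusion and duals of $R$-matrices go
back to \cite{krs} and \cite{ly}, and infinite sequences of duals to
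\cite{manin}; see also \cite{so}. The group generated by inversion
and partial transposition appears in \cite{bmv}. Functional models
and free vertex algebras are studied in \cite{sf} and \cite{roi}, and
shuffle products in \cite{fo} and \cite{rosso}. Our coproduct takes
values in a twisted tensor product in the sense of \cite{ls}. The
conditions in Lemma \ref{lfunctionals} are formal versions of the
exchange and residue axioms for form factors \cite{sm}. For
particular $R$-matrices, operators with such exchange relations and
residues were constructed in \cite{jm} and \cite{lu}. Fock
representations of Zamolodchikov-Faddeev algebras on Hilbert spaces
are known in general (\cite{lm}, \cite{les}), but their fields are
not formal vertex operators.

The plan of the paper is as follows. In Section 2 we prove that
rigidity is necessary. In Section 3 we construct free quantum vertex
algebras and study their shuffle product. In Section 4 we treat
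operators without a pole, and in Section 5 we prove the main theorem.

\section{Some results for irreducible quantum vertex algebras}

In this section we fix the terminology, and we prove that the
Yang-Baxter operator of a locally finite irreducible quantum vertex
algebra is rigid.

Set $K=\C((x))$ and $\cO_{n}=\C[[x_{1},\dots,x_{n}]]$. Let $\cK_{n}$
be obtained from $\cO_{n}$ by inverting the $x_{i}-x_{j}$ for $i\ne
j$, and let $\iota$ be its embedding into $\C((x_{1}))\cdots
((x_{n}))$. A {\em unitary rational quantum Yang-Baxter operator} on
$H$ is a linear map $\cS(x):H\otimes H\to H\otimes H\otimes K$ such
that $\cS(x)\cS^{21}(-x)=1$ and
\begin{multline}\label{eybe}
\cS^{12}(x_{1}-x_{2})\cS^{13}(x_{1}-x_{3})\cS^{23}(x_{2}-x_{3})\\
=\cS^{23}(x_{2}-x_{3})\cS^{13}(x_{1}-x_{3})\cS^{12}(x_{1}-x_{2})
\end{multline}
over $\cK_{3}$. It will be convenient to work with
$$R(x)=\cS(x)^{-1}=\cS^{21}(-x),$$
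which satisfies the same two equations. We use the notation
$$R(x)(u\otimes v)=\sum_{i}u^{(i)}\otimes v^{(i)}\otimes f_{i}(x).$$

A {\em nonlocal vertex algebra} is a space $V$ with a vector $\one$
and vertex operators $Y(v,x)=\sum_{m\in\Z}v(m)x^{-m-1}\in
\Hom(V,V((x)))$, linear in $v$, subject to $Y(\one,x)=1$, to
$Y(v,x)\one\in v+xV[[x]]$, and to weak associativity:
$$(x_{0}+x_{2})^{l}Y(u,x_{0}+x_{2})Y(v,x_{2})w
=(x_{0}+x_{2})^{l}Y(Y(u,x_{0})v,x_{2})w$$
for some $l$ depending on $u,v,w$. We write $\cD v=v(-2)\one$ and
$Y(x)(u\otimes v)=Y(u,x)v$. One calls $V$ a {\em weak quantum vertex
algebra} if for all $u,v\in V$ there is a tensor
$\sum_{i}u^{(i)}\otimes v^{(i)}\otimes f_{i}\in V\otimes V\otimes K$
such that, for large $k$,
\begin{multline}\label{elocal}
(x_{1}-x_{2})^{k}Y(u,x_{1})Y(v,x_{2})\\
=\sum_{i}(x_{1}-x_{2})^{k}f_{i}(x_{1}-x_{2})
Y(v^{(i)},x_{2})Y(u^{(i)},x_{1}).
\end{multline}
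It is {\em nondegenerate} if for every $r$ the map
$$f\otimes v_{1}\otimes\cdots\otimes v_{r}\mapsto
fY(v_{1},x_{1})\cdots Y(v_{r},x_{r})\one$$
is injective on $\C((x_{1}))\cdots((x_{r}))\otimes V^{\otimes r}$. In
this paper, $V$ is called {\em irreducible} if it is nonzero, of at
most countable dimension, and irreducible as a left $V$-module.

\begin{rem}\label{rfacts}
We shall use the following known facts.

(a) An irreducible nonlocal vertex algebra is nondegenerate
\cite{li2}.

(b) In a nondegenerate weak quantum vertex algebra the tensor in
(\ref{elocal}) is unique. If it is denoted by $R(x)(u\otimes v)$,
then $\cS(x)=R^{21}(-x)$ is a unitary rational quantum Yang-Baxter
operator which makes $V$ a quantum vertex algebra (\cite{ek},
Proposition 1.11; \cite{li1}). In terms of $R$ one has
\begin{equation}\label{ehex}
R(z)(\one\otimes v)=\one\otimes v,\qquad
R(z)(Y(x)\otimes 1)=(Y(x)\otimes 1)R^{13}(z+x)R^{23}(z),
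\end{equation}
where $R^{13}(z+x)$ is expanded in nonnegative powers of $x$.

(c) For $w$ in a $V$-module, $u(p)v(q)w$ is a linear combination of
vectors $c(m)w$ with $c\in V$. For $w\in V$, $(u(m)v)(n)w$ is a
linear combination of vectors $u(p)v(q)w$ (\cite{kl}, Lemmas 2.3 and
2.4).
\end{rem}

\begin{de}
Let $V$ be a nondegenerate quantum vertex algebra. A subspace $A$ is
{\em stable} if $R(x)$ maps $A\otimes V$ into $A\otimes V\otimes K$
and $V\otimes A$ into $V\otimes A\otimes K$. For stable $A$ and $B$
we denote the restriction of $R$ to $A\otimes B$ by $R_{AB}$. We call
$V$ {\em locally finite} if it is the union of its finite-dimensional
stable subspaces. We say that $V$ {\em realizes} $(H,\cS)$ if $H$ can
be identified with a stable subspace so that $R_{HH}=\cS^{-1}$.
\end{de}

\begin{de}
Let $A$ and $B$ be finite-dimensional. A matrix $M\in \End(A\otimes
B)\otimes K$ is {\em rigid} if $M$, and every matrix obtained from it
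by finitely many inversions and partial transpositions $t_{1},t_{2}$,
is invertible.
\end{de}

Set $\chi M=(M^{-1})^{t_{1}}\in\End(A^{*}\otimes B)\otimes K$. The
full transposition $t_{1}t_{2}$ commutes with the three operations
and preserves invertibility, so only one of $t_{1},t_{2}$ is needed
in the definition. Hence $M$ is rigid exactly when all $\chi^{k}M$
and $\chi^{k}(M^{-1})$, $k\ge 0$, are invertible. If
$M^{-1}=\tilde{M}^{21}(-x)$, the second condition says that all
$\chi^{k}\tilde{M}$ are invertible. In particular, for a unitary
operator the definition agrees with the one in the Introduction.
Multiplication by a nonzero element of $K$ does not affect rigidity.

\begin{thm}\label{tnecessary}
Let $V$ be a locally finite irreducible quantum vertex algebra. Then
$R_{AB}$ is rigid for all finite-dimensional stable subspaces $A,B$.
\end{thm}

\begin{proof}
Fix $B$, and consider pairs $(A,M)$ with $A$ a finite-dimensional
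space and $M\in\End(A\otimes B)\otimes K$. A subspace $A'\subset A$
such that $M$ preserves $A'\otimes B\otimes K$ gives a subpair and a
quotient pair. Let $\cE$ be the class of pairs whose composition
factors are all isomorphic to subquotients of pairs $(E,R_{EB})$,
with $E\subset V$ finite-dimensional and stable. The matrix of a pair
in $\cE$ is invertible. By the remarks above it is enough to show
that $(A,M)\mapsto (A^{*},\chi M)$ preserves $\cE$. This operation
interchanges subpairs and quotient pairs, so we need only show that
$(U^{*},\chi R_{UB})\in\cE$ for every finite-dimensional stable $U$.

As $V$ has countable dimension, its module endomorphisms are scalars.
By the density theorem, every linear map $U\to\C\one$ is the
restriction of a polynomial in the modes $v(m)$. Apply Remark
\ref{rfacts}(c) to the module $V^{\oplus\dim U}$ and the vector
formed by a basis of $U$. We see that every such map is the
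restriction of a linear combination of modes. Hence there are a
finite-dimensional stable $E$ and an integer $d$ with the following
property. If $J=E\otimes (t^{-d}\C[t]/t^{d}\C[t])$, then
$$\mu:J\otimes U\to V,\qquad e\otimes t^{m}\otimes u\mapsto e(m)u$$
is well defined, and the subspace $J'=\{j\in J\mid \mu(j\otimes
U)\subset\C\one\}$ maps onto $U^{*}$.

Set $R_{JB}=R_{EB}(x+t)$. The powers of $t$ filter $(J,R_{JB})$ with
quotients $(E,R_{EB})$, so this pair is in $\cE$. By (\ref{ehex}),
$$(\mu\otimes 1)R_{JB}=R_{VB}(\mu\otimes 1)R_{UB}^{-1}
\qquad\mbox{on }J\otimes U\otimes B.$$
Since $R_{VB}$ is the identity on $\one\otimes B$, this shows that
$J'$ is a subpair and that $J'\to U^{*}$ intertwines $R_{JB}$ with
$(R_{UB}^{-1})^{t_{1}}$. Thus $(U^{*},\chi R_{UB})$ is a subquotient
of $(J,R_{JB})$.
\end{proof}

The proof shows more: the composition factors of all iterated duals
of a stable subspace occur in $V$. We draw one consequence. Let
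$s(x)$ be $x$ or $\sinh x$, let $s(\eta)\ne 0$, and consider the
six-vertex matrix on $\C^{2}\otimes\C^{2}$,
$$M(x)=\begin{pmatrix} s(x+\eta)&0&0&0\\ 0&s(x)&s(\eta)&0\\
0&s(\eta)&s(x)&0\\ 0&0&0&s(x+\eta)\end{pmatrix}.$$
Using $s(a)^{2}-s(b)^{2}=s(a+b)s(a-b)$ twice, one finds
\begin{equation}\label{esix}
\chi^{2}M(x)=\frac{s(x+\eta)s(x-\eta)}{s(x)s(x-2\eta)}\,M(x-2\eta).
\end{equation}

\begin{prop}\label{pnotfg}
Let $V$ be a locally finite irreducible quantum vertex algebra with a
stable subspace $H=\C^{2}$ such that $R_{HH}\in K\cdot M(x)$. If
$s=\sinh$, assume that $\eta\notin\pi i\Q$. Then $V$ is not finitely
generated.
\end{prop}

\begin{proof}
Suppose that a finite-dimensional stable subspace $E$ generates $V$.
Let $\Lambda\subset K$ be the $\C$-algebra generated by the entries
of $R_{EH}^{\pm 1}$ and all their derivatives. By (\ref{ehex}), the
entries of $R_{AH}^{\pm 1}$ lie in $\Lambda$ for every
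finite-dimensional stable $A$, and the same then holds for all
subquotient pairs.

By (\ref{esix}), $\chi^{2k}R_{HH}=g_{k}M(x-2k\eta)$ with $g_{k}\in
K^{\times}$. This pair has no proper nonzero subpair, because
$s(\eta)\ne 0$. By the proof of Theorem \ref{tnecessary} it is
therefore a subquotient as above. So its first diagonal entry and the
determinant of its middle block are units of $\Lambda$. Dividing the
second by the square of the first, we get units
$$\frac{s(x-(2k+1)\eta)}{s(x-(2k-1)\eta)},\qquad k\ge 0.$$
Their zeros show that they are multiplicatively independent modulo
$\C^{\times}$.

On the other hand, $\Lambda$ is a finitely generated differential
domain over $\C$. After one nonzero element is inverted, such a
domain becomes a polynomial ring, in possibly infinitely many
variables, over a finitely generated $\C$-algebra \cite{tr}. The
group of units of a finitely generated domain over $\C$ is finitely
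generated modulo $\C^{\times}$ \cite{ros}. Hence
$\Lambda^{\times}/\C^{\times}$ is finitely generated, a
contradiction.
\end{proof}

\section{Free quantum vertex algebras and the shuffle product}

In this section we construct free quantum vertex algebras from
correlation functions, we prove that they are nondegenerate, and we
develop a method for showing that their quotients are nonzero.

\begin{de}
A {\em Yang-Baxter system} is a family $\cC$ of finite-dimensional
spaces together with matrices $R_{AB}(x)\in\End(A\otimes B)\otimes K$
for $A,B\in\cC$, such that $R_{AB}(x)R_{BA}^{21}(-x)=1$ and the
Yang-Baxter equation holds on every product $A\otimes B\otimes C$. It
is {\em rigid} if all $R_{AB}$ are rigid. A subspace $A'\subset A$ is
{\em stable} if every $R_{AB}$ preserves $A'\otimes B\otimes K$. A
linear map $A\to A'$ is a {\em morphism} if it intertwines $R_{AB}$
with $R_{A'B}$ for all $B$.
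\end{de}

By unitarity, stable subspaces and morphisms have the same properties
with respect to the $R_{BA}$. We use three constructions of a new
space $A'$ with matrices $R_{A'B}$.
\begin{enumerate}
\item[(C1)] The space $\C$ with $R_{\C B}=1$, direct sums, stable
subspaces, and quotients by stable subspaces.
\item[(C2)] The space $A_{1}\otimes\cdots\otimes A_{n}\otimes T$,
where $T$ is a finite-dimensional space with commuting nilpotent
operators $y_{1},\dots,y_{n}$, with
$$R_{A'B}(x)=R_{A_{1}B}(x+y_{1})\cdots R_{A_{n}B}(x+y_{n}).$$
For $T=\C$ this defines the tensor product of members of $\cC$.
\item[(C3)] If $\cC$ is rigid, the space $A^{*}$ with
$R_{A^{*}B}=\chi R_{AB}$. This formula says that the evaluation
$A^{*}\otimes A\to\C$ is a morphism.
\end{enumerate}

\begin{lem}\label{lsystem}
In each case $\cC\cup\{A'\}$ is naturally a Yang-Baxter system, which
is rigid if $\cC$ is. Stable subspaces and morphisms for $\cC$ remain
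so for the larger system.
\end{lem}

\begin{proof}
Unitarity turns each rule into a rule for the second factor. For (C2)
and (C3) these are
$$R_{BA'}(x)=R_{BA_{n}}(x-y_{n})\cdots R_{BA_{1}}(x-y_{1}),\qquad
R_{BA^{*}}=(R_{BA}^{t_{2}})^{-1}.$$
Define $R_{A'A'}$ by applying both rules. The order is immaterial. In
(C2) one multiplies an $n\times n$ array of matrices by rows or by
columns, and in (C3) one gets $R_{AA}^{t_{1}t_{2}}$ either way.
Unitarity for the larger system follows.

By unitarity, the Yang-Baxter equation for a triple of spaces implies
the equation for the permuted triples. Replacing one space at a time,
it suffices to see that the rules for the first factor preserve the
equation. This is clear for (C1). For (C2), move $R_{BC}$ through the
products $R_{A_{i}B}R_{A_{i}C}$ one after another. For (C3), apply
$t_{1}$ to
$$R^{23}(R^{12})^{-1}(R^{13})^{-1}=(R^{13})^{-1}(R^{12})^{-1}R^{23}.$$

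For rigidity it again suffices to consider the rules for the first
factor, and (C3) is clear. We test with inversion and $t_{2}$. A
matrix which is block triangular in the first factor is rigid exactly
when its diagonal blocks are. This settles (C1) and reduces (C2) to
the case $T=\C$. In that case both operations act on the product
factor by factor, reversing the order.

Finally, let $A_{0}\subset A$ be stable for $\cC$ and let
$D\subset\End A$ be the algebra of maps preserving $A_{0}$. The rules
for the second factor show that $R_{AA'}\in D\otimes\End(A')\otimes
K$, since a subalgebra of a matrix algebra contains the inverses of
its invertible elements. So $A_{0}$ remains stable. A linear map is a
morphism exactly when its graph is stable.
\end{proof}

The union of a chain of systems is a system. So every $(H,\cS)$
belongs to a system $\cC$, with $R_{HH}=\cS^{-1}$, which is closed
under (C1) and (C2). If $\cS$ is rigid, we may take $\cC$ to be rigid
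and closed under (C3) as well. We fix such a $\cC$.

Let $(H_{s})_{s\in I}$ be an at most countable family of members of
$\cC$, and set $\cH=\bigoplus_{s}H_{s}$. We call the indices $s$ {\em
types}. Choose integers $N(s,t)=N(t,s)\ge 0$ such that no
$x^{N(s,t)}R_{H_{s}H_{t}}(x)$ has a pole. For a linear map
$F:\cH^{\otimes n}\to\cK_{n}$ and $1\le j<n$, define $\sigma_{j}F$ by
\begin{multline*}
(\sigma_{j}F)(\dots,a,b,\dots;\dots,x_{j},x_{j+1},\dots)\\
=\sum_{i}f_{i}(x_{j}-x_{j+1})
F(\dots,b^{(i)},a^{(i)},\dots;\dots,x_{j+1},x_{j},\dots).
\end{multline*}
By unitarity and (\ref{eybe}) this is an action of the symmetric
group $S_{n}$. It commutes with $\partial=\sum_{j}\partial/\partial
x_{j}$ and with multiplication by symmetric polynomials.

\begin{de}
An {\em $n$-point function} is an $S_{n}$-invariant map $F$ such that
\begin{equation}\label{ebound}
\prod_{i<j}(x_{i}-x_{j})^{N(s_{i},s_{j})}\,
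F(a_{1},\dots,a_{n};x_{1},\dots,x_{n})\in\cO_{n}
\qquad\mbox{for }a_{i}\in H_{s_{i}}.
\end{equation}
We call the series (\ref{ebound}) the {\em numerators} of $F$.
\end{de}

Let $\nu=(\nu_{s})_{s\in I}$ be nonnegative integers with finite sum
$|\nu|=n$. Let $\cF_{\nu}$ be the space of $n$-point functions
supported on the arguments in which each type $s$ occurs $\nu_{s}$
times. Through the numerators, $\cF_{\nu}$ is a closed subspace of a
finite sum of copies of $\cO_{n}$. Let $\V_{\nu}$ be its continuous
dual. Thus $\V_{\nu}=\bigcup_{d}\V_{\nu,d}$, where the
finite-dimensional space $\V_{\nu,d}$ is spanned by the Taylor
coefficients of order at most $d$ of the numerators. Set
$$\V=\bigoplus_{\nu}\V_{\nu},\qquad
\V_{n}=\bigoplus_{|\nu|=n}\V_{\nu},\qquad
\cF=\prod_{\nu}\cF_{\nu}.$$
Then $\cF$ is the full dual of $\V$. We write $\V_{0}=\C\one$, and we
identify $a\in\cH$ with the functional $F\mapsto F(a;0)$ in $\V_{1}$.

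Let $u_{j}\in\V_{\nu^{j},d_{j}}$ for $1\le j\le r$, and let
$F\in\cF$. Divide the arguments of $F$ into consecutive blocks of
sizes $|\nu^{1}|,\dots,|\nu^{r}|$. Replace each variable $x_{i}$ of
the $j$-th block by $z_{j}+x_{i}$, and expand everything except the
denominators internal to the blocks in nonnegative powers of the
$x_{i}$. In the arguments of each block the result is invariant and
satisfies (\ref{ebound}). So we may apply $u_{1},\dots,u_{r}$, and we
obtain
$$F(u_{1},\dots,u_{r};z_{1},\dots,z_{r})\in\cK_{r}.$$
Its pole along $z_{i}=z_{j}$ has order at most
\begin{equation}\label{epole}
d_{i}+d_{j}+\sum_{s,t}\nu^{i}_{s}\nu^{j}_{t}N(s,t).
\end{equation}
The denominators are homogeneous, so each coefficient of $F(u,v;z,0)$
involves only finitely many Taylor coefficients of numerators. We may
therefore define $Y(u,z)v\in\V((z))$ by
$$\la F,Y(u,z)v\ra=F(u,v;z,0).$$

\begin{prop}\label{pfree}
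{\rm (a)} $\V$ is a nonlocal vertex algebra generated by $\cH$, and
\begin{equation}\label{ecorr}
\la F,Y(u_{1},z_{1})\cdots Y(u_{r},z_{r})v\ra
=\iota F(u_{1},\dots,u_{r},v;z_{1},\dots,z_{r},0).
\end{equation}

{\rm (b)} The spaces $\V_{\nu,d}$ are naturally members of $\cC$, and
their inclusions are morphisms. The resulting operators $R_{\V B}$
satisfy (\ref{ehex}) and $[R_{\V B}(z),\cD\otimes
1]=\frac{d}{dz}R_{\V B}(z)$. Moreover, (\ref{elocal}) holds with
$R_{\V\V}$, so that $\V$ is a weak quantum vertex algebra.

{\rm (c)} The symmetric polynomials in $x_{1},\dots,x_{n}$ act on
$\V_{n}$ by morphisms preserving each $\V_{\nu,d}$. Homogeneous
polynomials of degree greater than $d$ kill $\V_{\nu,d}$. The power
sums $p_{k}=\sum_{j}x_{j}^{k}$ satisfy
\begin{equation}\label{epower}
[p_{k},a(m)]=a(m+k)\quad (a\in\cH),\qquad [p_{k},\cD]=kp_{k-1}.
\end{equation}
\end{prop}

\begin{proof}
(a) The axioms involving $\one$ are clear, and $\cD$ is the adjoint
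of $\partial$. Put $z_{j}=z_{j+1}+z_{0}$ in
$F(u_{1},\dots,u_{r};z_{1},\dots,z_{r})$ and expand in $z_{0}$. The
result is
\begin{equation}\label{emerge}
F(\dots,Y(u_{j},z_{0})u_{j+1},\dots;\dots,z_{j+1},\dots).
\end{equation}
Indeed, both come from the same substitution in $F$. In both, the
denominators joining the two blocks are expanded around $z_{0}$, and
those joining them to other blocks are expanded in nonnegative powers
of $z_{0}$ and the $x_{i}$. Merging the last two blocks repeatedly
gives (\ref{ecorr}). Hence $\la F,Y(u,z_{1})Y(v,z_{2})w\ra$ and $\la
F,Y(Y(u,z_{1}-z_{2})v,z_{2})w\ra$ are two expansions of
$F(u,v,w;z_{1},z_{2},0)$. By (\ref{epole}) its pole at $z_{1}=0$ is
bounded independently of $F$, which gives weak associativity. By
(\ref{ecorr}), a functional that kills the subalgebra generated by
$\cH$ is zero.

(b) For $B\in\cC$, consider the operator
$$T(z)=R_{\cH B}^{1,n+1}(z+x_{1})\cdots R_{\cH B}^{n,n+1}(z+x_{n})$$
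on $\cH^{\otimes n}\otimes B$, expanded in the $x_{i}$. Composition
with $T(z)$ preserves (\ref{ebound}), and by the Yang-Baxter equation
it commutes with $S_{n}$. Its adjoint defines $R_{\V B}(z)$. This
presents $\V_{\nu,d}$ as a quotient, by a stable subspace, of a sum
of spaces of the form (C2). Here $T$ in (C2) is the space of Taylor
coefficients of order at most $d$, and $y_{i}$ is the adjoint of
multiplication by $x_{i}$. The identities for $R_{\V B}$ follow from
the product form of $T(z)$.

Interchanging two adjacent blocks of arguments of $F$ produces the
array of matrices that defines $R_{\V\V}$. Therefore
\begin{equation}\label{eblocks}
F(u,v,w;z_{1},z_{2},0)=\sum_{i}f_{i}(z_{1}-z_{2})
F(v^{(i)},u^{(i)},w;z_{2},z_{1},0).
\end{equation}
Together with (\ref{epole}) and (\ref{ecorr}) this gives
(\ref{elocal}).

(c) The action is the adjoint of multiplication, which commutes with
$T(z)$. The remaining assertions are immediate.
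\end{proof}

Let $\cT$ be the tensor algebra on the symbols $a(m)$, for $m\in\Z$
and linear in $a\in\cH$. By Remark \ref{rfacts}(c), the
$\V$-submodules of $\V$ are its $\cT$-submodules. We call a subspace
of $\V$ stable if it is preserved by all $R_{\V B}$ with $B\in\cC$.

\begin{lem}\label{lideal}
Let $L\subset\V$ be stable and $\cD$-invariant. Then $\cT L$ is a
stable, $\cD$-invariant, two-sided ideal. If $\V/\cT L$ is
nondegenerate, then its operator $R$ is induced by $R_{\V\V}$. In
that case it is locally finite, and the image of each $H_{s}$ is
stable.
\end{lem}

\begin{proof}
The submodule $\cT L$ is $\cD$-invariant, and it is stable by
(\ref{ehex}). Taking $w=\one$ and $z_{2}=0$ in (\ref{eblocks}) gives
$$Y(u,z)v=e^{z\cD}\sum_{i}f_{i}(z)Y(v^{(i)},-z)u^{(i)},$$
so $\cT L$ is also a right ideal. The operator $R_{\V\V}$ descends to
the quotient and satisfies (\ref{elocal}) there. The rest follows
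{}from the uniqueness in Remark \ref{rfacts}(b).
\end{proof}

The {\em shuffle product} of an $m$-point function $F$ and an
$n$-point function $G$ is
$$F\star G=\frac{1}{m!\,n!}\sum_{\tau\in S_{m+n}}\tau(F\otimes G).$$
It is a sum over the $m$-element subsets of the arguments. The chosen
arguments are moved to the left, keeping their order, and are fed to
$F$, while the others are fed to $G$. Two arguments cross, once,
exactly when the earlier goes to $G$ and the later goes to $F$. So
every term satisfies (\ref{ebound}). In this way $\cF$ becomes an
associative algebra with derivation $\partial$. Its identity is the
projection $\epsilon$ onto $\V_{0}=\C$.

The numerators of $F\star G$ are $\cO_{m+n}$-linear combinations of
products of numerators of $F$ and $G$. Hence $\star$ has an adjoint
$\Delta:\V\to\V\otimes\V$. It preserves the total degree, and
$\Delta\cD=(\cD\otimes 1+1\otimes\cD)\Delta$. Make $\V\otimes\V$ a
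$\cT$-module by
\begin{equation}\label{etwisted}
Y(a,z)(u\otimes v)=Y(a,z)u\otimes v
+\sum_{i}f_{i}(z)\,u^{(i)}\otimes Y(a^{(i)},z)v,
\end{equation}
where $a\in\cH$ and $R(z)(a\otimes u)=\sum_{i}a^{(i)}\otimes
u^{(i)}\otimes f_{i}(z)$.

\begin{lem}\label{ldelta}
The map $\Delta$ is a homomorphism of $\cT$-modules.
\end{lem}

\begin{proof}
Split $(F\star G)(a,w;z,0)$ according to whether the argument $a$
goes to $F$ or to $G$. In the first case it crosses nothing, and we
get the first term of (\ref{etwisted}) applied to $\Delta w$. In the
second case it crosses all the arguments of $F$, after these have
been separated from the other arguments of $G$. These crossings form
$R_{\cH\V}(z)$, and we get the second term.
\end{proof}

The following extends the nondegeneracy in \cite{kl}, Proposition
4.11, to arbitrary operators:

\begin{thm}\label{tnondeg}
The algebra $\V$ is nondegenerate. In particular, every unitary
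rational quantum Yang-Baxter operator on a finite-dimensional space
is realized by a locally finite nondegenerate quantum vertex algebra.
\end{thm}

\begin{proof}
Let $\xi=\sum_{\alpha}g_{\alpha}\otimes
u_{1}^{\alpha}\otimes\cdots\otimes u_{r}^{\alpha}$ be in the kernel
of the map in the definition of nondegeneracy. We may assume that
each $u_{j}^{\alpha}$ lies in some $\V_{\nu,d}$, with a common $d$.
Then
\begin{equation}\label{ekernel}
\sum_{\alpha}g_{\alpha}\,\iota
F(u_{1}^{\alpha},\dots,u_{r}^{\alpha};z_{1},\dots,z_{r})=0
\qquad\mbox{for all }F\in\cF.
\end{equation}
Fix $\nu^{1},\dots,\nu^{r}$ and $F_{j}\in\cF_{\nu^{j}}$. With new
variables $y_{1},\dots,y_{r}$, set
$$F_{j}^{y}=\prod_{i}\prod_{k\ne j}(x_{i}-y_{k})^{d+1}\cdot
e^{-y_{j}\partial}F_{j},\qquad
F^{y}=F_{1}^{y}\star\cdots\star F_{r}^{y}\in\cF[[y_{1},\dots,y_{r}]].$$
By (\ref{epole}), the tuples
$(F(u_{1}^{\alpha},\dots,u_{r}^{\alpha};z))_{\alpha}$ lie in a fixed
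finitely generated $\cO_{r}$-module. The solutions of the linear
equation (\ref{ekernel}) form a submodule, which is closed. So
(\ref{ekernel}) holds for $F^{y}$ after we set $y_{j}=z_{j}$.

A term of the shuffle product in which an argument of the $k$-th
block goes to $F_{j}^{y}$ with $j\ne k$ now contains a factor
$x_{i}^{d+1}$, and is killed by $u_{k}^{\alpha}$. What remains of
(\ref{ekernel}) is
$$\sum_{\alpha}g_{\alpha}\prod_{j}\la F_{j},q_{j}u_{j}^{\alpha}\ra=0,
\qquad q_{j}=\prod_{i}\prod_{k\ne j}(z_{j}-z_{k}+x_{i})^{d+1}.$$
Over $\C((z_{1}))\cdots((z_{r}))$, each $q_{j}$ acts as a nonzero
scalar plus a nilpotent operator. As the $F_{j}$ are arbitrary, the
component of $\xi$ in
$\V_{\nu^{1}}\otimes\cdots\otimes\V_{\nu^{r}}$ is zero. Hence
$\xi=0$. For the last assertion take $\cH=H$ and use Lemma
\ref{lideal} with $L=0$.
\end{proof}

We now turn to quotients of $\V$.

\begin{de}
A {\em constraint} is a pair $(L,\lambda)$, where $L\subset\V$ is
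stable and $\cD$-invariant and $\lambda:L\to\C$ is a morphism with
$\lambda(\cD L)=0$. It is {\em primitive} if
$\Delta\rho=\rho\otimes\one+\one\otimes\rho$ for all $\rho\in L$. For
$F,F'\in\cF$, we say that $F$ {\em has derivative $F'$ along
$(L,\lambda)$} if
$$\la F,t\rho\ra=\lambda(\rho)\la F',t\one\ra
\qquad\mbox{for all }t\in\cT,\ \rho\in L.$$
\end{de}

The space $L^{\lambda}=\{\rho-\lambda(\rho)\one\mid\rho\in L\}$ is
stable and $\cD$-invariant, so $\cT L^{\lambda}$ is an ideal. A
functional kills this ideal exactly when it is its own derivative.

\begin{lem}\label{lleibniz}
Suppose that $F$ and $G$ have derivatives $F'$ and $G'$ along a
primitive constraint. Then $F\star G$ has derivative $F'\star
G+F\star G'$. In particular, if $\la\kappa,\one\ra=0$ and $\kappa$
has derivative $c\,\epsilon$ with $c\in\C$, then
$e^{\kappa}=\sum_{n}\kappa^{\star n}/n!$ has derivative
$c\,e^{\kappa}$.
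\end{lem}

\begin{proof}
Let $\Gamma\subset\V\oplus\V$ be the $\cT$-submodule generated by the
pairs $(\rho,\lambda(\rho)\one)$. It is killed by $(F,-F')$ and by
$(G,-G')$. It is stable, by (\ref{ehex}) and because $\lambda$ is a
morphism. So $\Gamma\otimes\V$ and $\V\otimes\Gamma$ are submodules
of $(\V\otimes\V)^{\oplus 2}$ for the action (\ref{etwisted}). They
contain, respectively,
$$\big(t(\rho\otimes\one),\ \lambda(\rho)t(\one\otimes\one)\big)
\quad\mbox{and}\quad
\big(t(\one\otimes\rho),\ \lambda(\rho)t(\one\otimes\one)\big).$$
Hence
$$\la F\otimes G,\ t(\rho\otimes\one+\one\otimes\rho)\ra
=\lambda(\rho)\la F'\otimes G+F\otimes G',\ t(\one\otimes\one)\ra.$$
By Lemma \ref{ldelta} this is the first assertion. It follows that
$\kappa^{\star n}$ has derivative $nc\,\kappa^{\star(n-1)}$, and the
series for $e^{\kappa}$ is finite on each vector.
\end{proof}

All our constraints will come from the following lemma:

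\begin{lem}\label{lleading}
Let $X,U\subset\V$ be finite-dimensional and stable, let $M\ge 0$,
and let $L$ be spanned by the vectors $\cD^{k}(w(m)u)$ with $w\in X$,
$u\in U$, $m\ge M$, $k\ge 0$. Let $\beta:X\otimes U\to\C$ be a
morphism. Suppose that $\kappa\in\cF$ satisfies $\partial\kappa=0$
and
$$\la\kappa,w(m)u\ra=\delta_{m,M}\,\beta(w\otimes u)
\qquad\mbox{for }m\ge M.$$
Then $(L,\kappa|_{L})$ is a constraint.
\end{lem}

\begin{proof}
In (\ref{ehex}) the positive powers of $x$ only raise the index $m$.
So the vectors $\rho=w(m)u$ with $m\ge M$ span a stable subspace, and
$$(\kappa\otimes 1)R(z)(\rho\otimes b)
=\delta_{m,M}(\beta\otimes 1)R^{13}(z)R^{23}(z)(w\otimes u\otimes b)
=\la\kappa,\rho\ra\, b.$$
By Proposition \ref{pfree}(b),
$R(z)(\cD^{k}\rho\otimes b)=(\cD\otimes
1+\frac{d}{dz})^{k}R(z)(\rho\otimes b)$. Thus $L$ is stable, and
$\kappa\otimes 1$ kills this vector when $k\ge 1$.
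\end{proof}

\section{Zamolodchikov-Faddeev type realizations}

In this section we assume that $\cS(x)\in\End(H\otimes H)[[x]]$ is a
rigid unitary rational quantum Yang-Baxter operator, and we construct
an irreducible realization with a normal basis.

Set $H_{0}=H$ and $H_{k+1}=H_{k}^{*}$ in $\cC$, and write $R_{kl}$
for $R_{H_{k}H_{l}}$. Each $R_{kk}$ is $R$ or its full transpose, and
$R_{k+1,k}=(R_{kk}^{21}(-x))^{t_{1}}$. So these matrices have no
pole. The other $R_{kl}$, including $R_{k,k+1}$, may have poles. For
$a\in H_{k}$ and $b\in H_{l}$ with $k\ge l$, let $(a,b)$ be the
natural pairing if $k=l+1$, and zero otherwise.

Form $\V$ from the family $(H_{k})_{k\ge 0}$, taking $N(k,l)$ greater
than the orders of the poles of $R_{kl}$ and $R_{lk}$. Let
$\kappa_{l}$ be the $2$-point function supported on the types $l+1,l$
such that
$$\kappa_{l}(a,b;x_{1},x_{2})=\frac{(a,b)}{x_{1}-x_{2}}
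\qquad\mbox{for }a\in H_{l+1},\ b\in H_{l}.$$
For $k\ge l$, apply Lemma \ref{lleading} with $X=H_{k}$, $U=H_{l}$
and $M=0$, taking $\kappa=\kappa_{l}$ if $k=l+1$ and $\kappa=0$
otherwise. We obtain constraints $(L_{kl},\lambda_{kl})$. By Lemma
\ref{ldelta},
\begin{multline*}
\Delta(Y(a,z)b)=Y(a,z)b\otimes\one+\one\otimes Y(a,z)b\\
+Y(a,z)\one\otimes b+\sum_{i}f_{i}(z)\,b^{(i)}\otimes Y(a^{(i)},z)\one.
\end{multline*}
If $k-l\le 1$, the second line has no pole, so the constraint is
primitive.

\begin{de}
Let $Z(H,\cS)$ be the quotient of $\V$ by the sum of the ideals of
these constraints. That is, we impose
$$a(m)b=\delta_{m,0}(a,b)\one\qquad
\mbox{for }a\in H_{k},\ b\in H_{l},\ k\ge l,\ m\ge 0.$$
\end{de}

For $k=l$ and $k=l+1$, the Jacobi identity of weak quantum vertex
algebras (see \cite{kl}, Section 2) turns these into the
Zamolodchikov-Faddeev relations
$$Y(a,x_{1})Y(b,x_{2})-\sum_{i}f_{i}(x_{1}-x_{2})
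Y(b^{(i)},x_{2})Y(a^{(i)},x_{1})
=(a,b)\,x_{2}^{-1}\delta\left(\frac{x_{1}}{x_{2}}\right).$$

\begin{lem}\label{lfunctionals}
Let $k\ge l$. A functional $F\in\cF$ kills the ideal of
$(L_{kl},\lambda_{kl})$ if and only if, whenever $a_{j}\in H_{k}$ and
$a_{j+1}\in H_{l}$,
$$F(a_{1},\dots,a_{n})-\frac{(a_{j},a_{j+1})}{x_{j}-x_{j+1}}\,
F(a_{1},\dots,a_{j-1},a_{j+2},\dots,a_{n})$$
has no pole along $x_{j}=x_{j+1}$. In that case, let $a_{i}\in H_{k}$
and $a_{j}\in H_{l}$ with $i<j$. Then $F(a_{1},\dots,a_{n})$ has at
most a simple pole along $x_{i}=x_{j}$, and it has none if $k\ne l+1$
or if $F$ vanishes on $\V_{n-2}$.
\end{lem}

\begin{proof}
By (\ref{emerge}), the coefficients of the polar part of the
displayed function are the values of $F$ with the vectors
$a_{j}(m)a_{j+1}-\delta_{m,0}(a_{j},a_{j+1})\one$, $m\ge 0$, inserted
at $x_{j+1}$. They vanish if $F$ kills the two-sided ideal.
Conversely, by (\ref{ecorr}), their vanishing for $j=n-1$ says that
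$F$ kills the $\cT$-submodule generated by these vectors and their
images under the powers of $\cD$. For the last assertion, move
$a_{j}$ to the position $i+1$. The matrices that occur have no pole
along $x_{i}=x_{j}$.
\end{proof}

Let $\cA_{k}$ be the associative algebra with generators $a(-m)$, for
$m\ge 1$ and linear in $a\in H_{k}$, and with relations
$$a(-m)b(-n)=\sum_{i}f_{i}(0)\,b^{(i)}(-n)a^{(i)}(-m).$$
It depends only on $\cS(0)$. Choose a basis of each $\cA_{k}$
consisting of monomials in the generators. We call these monomials
{\em normal}.

\begin{thm}\label{tzf}
Let $\cS(x)\in\End(H\otimes H)[[x]]$ be a rigid unitary rational
quantum Yang-Baxter operator. Then $Z(H,\cS)$ is a locally finite
irreducible quantum vertex algebra which realizes $(H,\cS)$. It has a
basis consisting of the vectors
\begin{equation}\label{enormal}
\cdots X_{2}X_{1}X_{0}\one,
\end{equation}
where $X_{k}$ is a normal monomial of $\cA_{k}$ and $X_{k}=1$ for
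almost all $k$.
\end{thm}

\begin{proof}
Let $\cF_{k,n}^{+}$ be the space of $S_{n}$-invariants in
$\Hom(H_{k}^{\otimes n},\cO_{n})$. A monomial $a_{1}(-m_{1})\cdots
a_{n}(-m_{n})$ defines a functional on it, namely the coefficient of
$\prod_{j}x_{j}^{m_{j}-1}$ in $G(a_{1},\dots,a_{n})$. The action of
$S_{n}$ preserves the filtration by order of vanishing at the origin,
and the associated graded action is the one given by $R_{kk}(0)$.
Taking invariants is exact. So the associated graded space of
$\cF_{k,n}^{+}$ is the graded dual of the part of $\cA_{k}$ of length
$n$. Hence the normal monomials of length $n$ form a basis of the
continuous dual of $\cF_{k,n}^{+}$.

We first prove that the vectors (\ref{enormal}) span. Let $F\ne 0$ be
a functional on $Z(H,\cS)$ which kills them, and let $n$ be least
with $F|_{\V_{n}}\ne 0$. Take $n$ arguments whose types are
nonincreasing. By Lemma \ref{lfunctionals}, $F$ is a power series on
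them. It is invariant in the arguments of each type, so by the first
paragraph it is determined by its values on the vectors
(\ref{enormal}). Thus it is zero. By $S_{n}$-invariance $F$ vanishes
for every order of the types, a contradiction.

Next we prove linear independence. Let $G_{k}\in\cF_{k,n_{k}}^{+}$,
with $G_{k}=\epsilon$ for almost all $k$, and set
$$F=\cdots\star G_{2}\star e^{\kappa_{1}}\star G_{1}\star
e^{\kappa_{0}}\star G_{0}.$$
On each $\V_{\nu}$ only finitely many factors contribute. We claim
that $F$ is a functional on $Z(H,\cS)$. Along $L_{l+1,l}$ the
function $\kappa_{l}$ has derivative $\epsilon$, while all $G_{j}$
and all other $\kappa_{j}$ have derivative zero. Along $L_{ll}$ all
these functions have derivative zero, because $G_{l}$ has no poles.
By Lemma \ref{lleibniz}, $F$ kills the ideals of these constraints.
If $k\ge l+2$, every factor involving the type $k$ stands to the left
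of every factor involving the type $l$. So an argument of type $k$
never crosses a later argument of type $l$, and never shares a factor
with it. There is then no pole between them, and Lemma
\ref{lfunctionals} proves the claim.

Let $n=\sum_{k}n_{k}$. Then $F$ vanishes in degrees below $n$, and on
$n$ arguments of nonincreasing types it is the ordinary product of
the $G_{k}$. Given a nontrivial linear combination of the vectors
(\ref{enormal}), pick a term $\cdots X_{1}X_{0}\one$ of greatest
length, and take $G_{k}$ dual to $X_{k}$. Then $F$ does not vanish on
the combination. So the vectors (\ref{enormal}) form a basis. In
particular, $H$ embeds in $Z(H,\cS)$.

It remains to prove irreducibility. Let $w\in H_{k+1}$ and
$a_{1},\dots,a_{n}\in H_{k}$, let $b_{1},\dots,b_{q}$ have types less
than $k$, and let $F$ be any functional on $Z(H,\cS)$. By Lemma
\ref{lfunctionals}, the only poles of
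$$F(w,a_{1},\dots,a_{n},b_{1},\dots,b_{q};\,
y,x_{1},\dots,x_{n},z_{1},\dots,z_{q})$$
that involve $y$ are simple poles along $y=x_{j}$. By partial
fractions, the coefficient of $y^{-m-1}$ in its expansion, for $m\ge
0$, is the sum over $j$ of $x_{j}^{m}$ times the residue at
$y=x_{j}$. The term $j=1$ is
$x_{1}^{m}(w,a_{1})F(a_{2},\dots,b_{q})$, and $S_{n}$ permutes the
$n$ terms. Now let $v'$ lie in the subalgebra generated by the types
less than $k$, and let $w_{j}\in H_{k+1}$ and $m_{j}\ge 0$. Induction
on $n$ gives
\begin{equation}\label{eannihilate}
w_{n}(m_{n})\cdots w_{1}(m_{1})\,Y(a_{1},x_{1})\cdots
Y(a_{n},x_{n})v'=G(a_{1},\dots,a_{n})\,v',
\end{equation}
where $G$ is the sum of the $S_{n}$-translates of the map
$a_{1}\otimes\cdots\otimes a_{n}\mapsto
\prod_{j}(w_{j},a_{j})x_{j}^{m_{j}}$. With fewer than $n$ vertex
operators the left side is zero. By averaging, these $G$ span a dense
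subspace of $\cF_{k,n}^{+}$.

Let $v\ne 0$ involve only types at most $k$. Write
$v=\sum_{\alpha}X^{\alpha}v_{\alpha}$, where the $X^{\alpha}$ are
distinct normal monomials of $\cA_{k}$ and the $v_{\alpha}\ne 0$
involve only types less than $k$. Let $X^{\alpha_{0}}$ have the
greatest length $n$. By density, some linear combination of the
functions $G$ is $1$ on $X^{\alpha_{0}}$ and $0$ on the other
$X^{\alpha}$ of length $n$. By (\ref{eannihilate}),
$v_{\alpha_{0}}\in\cT v$. Descending on $k$, we get $\one\in\cT v$.
So $Z(H,\cS)$ is irreducible, and the remaining assertions follow
{}from Remark \ref{rfacts} and Lemma \ref{lideal}.
\end{proof}

\begin{example}
Suppose that $\cS(0)=-P$. The relations of $\cA_{k}$ read
$a(-m)b(-n)=-a(-n)b(-m)$. As normal monomials we may take
$$a_{1}(-m_{1})\cdots a_{n}(-m_{n}),\qquad m_{1}>\cdots>m_{n}\ge 1,$$
where the $a_{j}$ run independently over a basis of $H_{k}$. If
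$\cS(0)=P$, the same holds with $m_{1}\ge\cdots\ge m_{n}\ge 1$.
\end{example}

\section{Realization of arbitrary rigid operators}

In this section we allow $\cS(x)$ to have a pole, and we prove the
main theorem. The system $\cC$ is rigid and closed under
(C1)--(C3). We build the algebra in countably many steps.

\begin{de}
A {\em stage} consists of a finite family $(H_{s})$ with bounds
$N(s,t)$, and of primitive constraints
$(L_{1},\lambda_{1}),\dots,(L_{r},\lambda_{r})$ in the corresponding
algebra $\V$, such that
\begin{enumerate}
\item[(i)] each $L_{j}$ lies in a single $\V_{n}$ with $n\ge 1$ and
is invariant under the symmetric polynomials;
\item[(ii)] some $F\in\cF$ with $\la F,\one\ra=1$ is its own
derivative along every $(L_{j},\lambda_{j})$.
\end{enumerate}
We set $J=\sum_{j}\cT L_{j}^{\lambda_{j}}$ and $J^{0}=\sum_{j}\cT
L_{j}$. An {\em extension} of a stage is a stage obtained from it by
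adding types and constraints.
\end{de}

Condition (ii) says that $\one\notin J$. The ideal $J^{0}$ is graded,
stable and $\cD$-invariant. By (i) and (\ref{epower}) it is also
invariant under the symmetric polynomials. When types are added, the
old $\V$ becomes the sum of those new $\V_{\nu}$ which involve only
old types, with the same $Y$, $R$ and $\Delta$. So the old
constraints remain primitive constraints.

\begin{prop}\label{pstep}
Given a stage, let $E\subset\V$ be a finite-dimensional subspace not
contained in $J$. Then there are an extension with ideal $J'$, an
element $t$ of its algebra $\cT$, and a nonzero linear form $\ell$ on
$E$, such that
$$tv\equiv\ell(v)\one\pmod{J'}\qquad\mbox{for all }v\in E.$$
\end{prop}

\begin{proof}
Choose a linear map $v\mapsto\tilde{v}$ from $E$ to
$\V_{0}\oplus\cdots\oplus\V_{n}$ with $\tilde{v}\equiv v$ modulo $J$,
where $n$ is as small as possible. If $n=0$, take $t=1$. Assume $n\ge
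1$, and let $v_{n}$ be the component of $\tilde{v}$ in $\V_{n}$. Let
$u\mapsto\bar{u}$ be the projection of $\V_{n}$ onto
$B=\V_{n}/(J^{0}\cap\V_{n})$. An element of $J^{0}\cap\V_{n}$ is
congruent modulo $J$ to an element of lower degree. So by the choice
of $n$, the space $\bar{E}=\{\bar{v}_{n}\mid v\in E\}$ is nonzero.

{\em Step 1: the new type.} Let $\xi=(x_{1}+\cdots+x_{n})/n$, and let
$\mathfrak{n}$ be the space of translation-invariant symmetric
polynomials without constant term. Choose a homogeneous
translation-invariant symmetric polynomial $Q$ of the largest degree
for which $Q\bar{E}\ne 0$. Then choose the largest $d$ for which
$\xi^{d}Q\bar{E}\ne 0$. Both exist by Proposition \ref{pfree}(c).
Choose $e$ so that $U_{0}=\bigoplus_{|\nu|=n}\V_{\nu,e}$ contains all
$v_{n}$, and set
$$U=\{u\in U_{0}\mid \mathfrak{n}Q\bar{u}=0,\
\xi^{d+1}Q\bar{u}=0\},\qquad \psi(u)=\xi^{d}Q\bar{u}.$$
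The space $U$ is finite-dimensional, stable, and invariant under the
symmetric polynomials. It contains all $v_{n}$, and $\psi$ does not
kill all of them. The kernel of $\psi$ in $U$ is stable, so
$W=\psi(U)$ is a member of $\cC$ and $\psi:U\to W$ is a morphism.

We adjoin the type $X=W^{*}$. Let $h$ bound the orders of the poles
of $R_{XX}$ and of all $R_{XH_{s}}$ and $R_{H_{s}X}$. Set
$N(X,X)=h$ and $N(X,s)=N+h$, where the positive integer $N$ will be
fixed in Step 3. Set $M=nN+d-1$.

{\em Step 2: the new constraint.} By (\ref{epower}), $[\xi,\cD]=1$ on
$B$. Let $0\ne b\in B$, and let $k$ be largest with $\xi^{k}b\ne 0$.
Then $\xi^{k+1}\cD b=(k+1)\xi^{k}b\ne 0$. Since $\xi W=0$, this shows
that $W\cap\cD B=0$. We may therefore extend each $w\in X$, linearly
in $w$, to a functional $g_{w}$ on $B$ which kills $\cD B$. We regard
$g_{w}$ as an $n$-point function with $\partial g_{w}=0$. For
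$a_{1},\dots,a_{n}$ of old types set
$$\kappa(w,a_{1},\dots,a_{n};y,x_{1},\dots,x_{n})
=\binom{M}{d}^{-1}\frac{Q\cdot g_{w}(a_{1},\dots,a_{n};x_{1},\dots,x_{n})}
{\prod_{j}(y-x_{j})^{N}}.$$
This is $S_{n}$-invariant. So it extends uniquely to an
$S_{n+1}$-invariant map supported on the arguments in which $X$
occurs exactly once. When $w$ is moved to the front it crosses each
$a_{j}$ at most once, so (\ref{ebound}) holds. Thus $\kappa$ is an
$(n+1)$-point function, and $\partial\kappa=0$. For $u$ in the old
$\V_{n}$ we have
\begin{equation}\label{ekappa}
\la\kappa,Y(w,y)u\ra=\binom{M}{d}^{-1}
g_{w}\Big(\prod_{j}(y-x_{j})^{-N}\,Q\bar{u}\Big),
\end{equation}
where the product is expanded in nonnegative powers of the $x_{j}$.

Modulo the ideal generated by $\mathfrak{n}$ we have
$\prod_{j}(y-x_{j})\equiv(y-\xi)^{n}$. So for $u\in U$,
$$\la\kappa,Y(w,y)u\ra=\binom{M}{d}^{-1}\sum_{k=0}^{d}
\binom{nN+k-1}{k}\,g_{w}(\xi^{k}Q\bar{u})\,y^{-nN-k}.$$
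Hence $\la\kappa,w(m)u\ra=\delta_{m,M}\la w,\psi(u)\ra$ for $m\ge M$.
Lemma \ref{lleading} gives a constraint $(L,\lambda)$ in degree
$n+1$, with $\lambda=\kappa|_{L}$. By (\ref{epower}) and the
invariance of $U$, it satisfies (i).

{\em Step 3: primitivity.} For $u\in U$ write $\Delta
u=u\otimes\one+\one\otimes u+\sum u'\otimes u''$, where all $u'$ and
$u''$ have degree less than $n$. These vectors lie in the old
algebra. Neither they nor their images under $R_{X\V}$ depend on $N$.
By Lemma \ref{ldelta} and (\ref{epole}), the pole of
$$\Delta(Y(w,y)u)-Y(w,y)u\otimes\one-\one\otimes Y(w,y)u$$
has order at most $(n-1)N+C$, with a constant $C$ independent of $N$,
$w$ and $u$. After enlarging $C$, the same bound holds for
$Y(w,y)(\tilde{v}-v_{n})$ for all $v\in E$. Fix $N>C$. Then these
orders are at most $nN-1\le M$. Therefore $w(m)u$ is primitive for
$m\ge M$, and so is every vector of $L$. Also
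\begin{equation}\label{elower}
w(M)(\tilde{v}-v_{n})=0\qquad\mbox{for }v\in E.
\end{equation}

{\em Step 4: condition (ii).} Since $\kappa$ and $L$ both have degree
$n+1$, the function $\kappa$ has derivative $\epsilon$ along
$(L,\lambda)$. We claim that it has derivative zero along each old
constraint. Let $\rho\in L_{j}$. By (\ref{ecorr}) we must show that
$\kappa(a_{1},\dots,w,\dots,a_{q},\rho)=0$ for $a_{i}$ of old types.
If $w$ is the first argument, this follows from (\ref{ekappa}),
because the coefficients of $Y(a_{1},x_{1})\cdots
Y(a_{q},x_{q})\rho$ lie in $J^{0}$. The general case follows by
moving $w$ to the front.

Extend the functional $F$ of the old stage by zero on all $\V_{\nu}$
involving $X$. It is still its own derivative along the old
constraints, and it has derivative zero along $(L,\lambda)$. By Lemma
\ref{lleibniz}, $e^{\kappa}\star F$ is its own derivative along all
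the constraints, old and new. Its value on $\one$ is $1$. So we have
an extension of the stage.

Finally, choose $w\in X$ so that $\ell(v)=\la w,\psi(v_{n})\ra$ is
not identically zero. By (\ref{elower}), $w(M)v\equiv
w(M)v_{n}\equiv\ell(v)\one$ modulo $J'$.
\end{proof}

We can now prove our main result.

\begin{thm}\label{tmain}
Let $\cS(x)$ be a unitary rational quantum Yang-Baxter operator on a
finite-dimensional space $H$. There exists a locally finite
irreducible quantum vertex algebra realizing $(H,\cS)$ if and only if
$\cS$ is rigid.
\end{thm}

\begin{proof}
Necessity is Theorem \ref{tnecessary}. Assume that $\cS$ is rigid and
$H\ne 0$. Start with the stage having the single type $H$ and no
constraints, and carry out the construction of Proposition
\ref{pstep} for $E=H$. Here $n=1$, $Q=1$ and $d=0$, and we may take
$U=W=H$. So at the resulting stage
\begin{equation}\label{efirst}
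w(M)a\equiv\la w,a\ra\one\pmod{J}\qquad\mbox{for }w\in H^{*},\ a\in H.
\end{equation}

Let $E$ be a finite-dimensional subspace at some stage. Apply
Proposition \ref{pstep} to $E$, then to $\ker\ell$, and so on, until
the remaining subspace lies in the ideal. After at most $\dim E$
steps we reach an extension in which every $v\in E$ satisfies
\begin{equation}\label{edone}
v\in J\qquad\mbox{or}\qquad\one\in\cT v+J.
\end{equation}
This property persists in further extensions. The algebra of each
stage is a countable union of finite-dimensional subspaces. By a
diagonal enumeration we get a sequence of stages, each extending the
previous one, in which every one of these subspaces is eventually
treated.

Let $\V$ and $J$ now denote the unions of the algebras and of the
ideals of these stages. Then $\V$ is the algebra of Section 3 for a
countable family of types, and $J$ is an ideal of the kind considered
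in Lemma \ref{lideal}. By (ii), $\one\notin J$. By (\ref{edone}),
every nonzero vector of $V=\V/J$ generates $\one$, and hence
generates $V$. So $V$ is irreducible. By (\ref{efirst}), $H$ embeds
in $V$. Remark \ref{rfacts} and Lemma \ref{lideal} show that $V$ is a
locally finite quantum vertex algebra which realizes $(H,\cS)$.
\end{proof}

\begin{example}
Suppose that the unitary operator $\cS(x)$ is a multiple, by an
element of $K^{\times}$, of the Laurent expansion of a meromorphic
matrix function $M(x)$ on $\C$. Each of the following conditions
implies that $\cS$ is rigid.

(a) Along some sequence of points, $M$ tends to an invertible matrix
which is block triangular in the first factor and whose diagonal
blocks are diagonal. Indeed, inversion and $t_{2}$ preserve this
class of constant matrices. By continuity, every matrix obtained from
$M$ is then invertible at some point. This covers all rational
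solutions with $M(\infty)=1$. Among them are Yang's matrix, the
$O(N)$ matrices of \cite{zz}, and the normalized $R$-matrices on
direct sums of finite-dimensional irreducible modules over a Yangian.
It also covers the normalized trigonometric $R$-matrices of untwisted
quantum affine algebras, whose limits are given by the triangular
$R$-matrix of the corresponding quantum group of finite type (see
\cite{cp}, Chapter 12).

(b) The matrix $\chi^{2}M(x)$ exists and is a scalar multiple of
$M(x+c)$ for some $c\in\C$. This crossing relation holds for the
six-vertex matrix by (\ref{esix}), hence for the sine-Gordon
scattering matrix, and for the elliptic matrices of Baxter and
Belavin \cite{rt}.

All these operators are therefore realized by irreducible quantum
vertex algebras over $\C$. Theorem \ref{tzf} gives a realization with
a normal basis whenever $\cS$ has no pole. On the other hand, the
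constant operator $\cS=P$ with $\dim H\ge 2$ is not rigid. It has a
nondegenerate realization but no locally finite irreducible one.
\end{example}

\begin{rem}
The algebra in the proof of Theorem \ref{tmain} depends on many
choices, and we do not claim a normal basis for it. Theorem
\ref{tnecessary} uses both the stability of the subspaces and the
local finiteness of $V$, and we make no assertion without these
hypotheses. We also leave open whether the six-vertex matrix has a
finitely generated irreducible realization at a root of unity, the
case excluded in Proposition \ref{pnotfg}.
\end{rem}

\end{document}
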